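\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\Ot}{\widetilde{O}}

\title{Faster All-Pairs Shortest Paths with Few Weights per Node}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider All-Pairs Shortest Paths (APSP) in $n$-node graphs in which the edges leaving any one node carry at most $d$ different weights. Abboud, Fischer, Jin, Vassilevska Williams and Xi [STOC~'25] solved this problem in time $\Ot(d\cdot n^{(3+\omega)/2})$. Using additive combinatorics, they also obtained a small, unspecified polynomial saving over $n^3$ for $d\le n^{3-\omega-\epsilon}$. We prove the following.
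\begin{itemize}
\item For every $d$, the problem can be solved in time $\sqrt d\cdot n^{(3+\omega)/2+o(1)}\le \sqrt d\cdot n^{2.625+o(1)}$. This one bound improves on both results above, and its dependence on $d$ is the one in their hardness reduction. The proof uses no additive combinatorics.
\item Node-Weighted APSP (the case $d=1$) can be solved in time $O(n^{2.5886})$, which is the best bound known for a \emph{single} min-plus product with a node-weighted adjacency matrix. With the same matrix multiplication bounds, the previous algorithm takes time $O(n^{2.5987})$.
\item All-Edges Exact Triangle and Min-Plus Product can be solved in time $\sqrt d\cdot n^{(3+\omega)/2+o(1)}$ when one input matrix has $d$ weights per row or, more generally, comes with a select-plus decomposition of rank $d$.
\end{itemize}
The two APSP algorithms are Las Vegas, and the third result is deterministic. Whether Node-Weighted APSP can be solved in time $n^{2.5+o(1)}$ remains open.
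\end{abstract}

\section{Introduction}

How does the cost of computing all distances in a graph depend on the variety of its edge weights? This paper is about the following version of the question, which goes back to Yuster~\cite{Yus09}.

\begin{definition}[$d$-Weights APSP]
The input is a directed graph on $n$ nodes with integer edge weights of absolute value $n^{O(1)}$, in which the outgoing edges of each node have at most $d$ different weights. The task is to output all pairwise distances.
\end{definition}

The parameter $d$ interpolates between Node-Weighted APSP ($d=1$) and general APSP ($d=n$). Undirected graphs are a special case.

\paragraph{Previous Work and Main Questions.}
Chan~\cite{Cha10} broke the cubic bound for node weights, and Yuster~\cite{Yus09} improved his algorithm and extended it to small $d$. The closest work to ours is by Abboud, Fischer, Jin, Vassilevska Williams and Xi~\cite{AFJVX25}, who gave two algorithms. The first runs in time $\Ot(d\cdot n^{(3+\omega)/2})$, where $\omega$ is the exponent of matrix multiplication. With rectangular matrix multiplication and $d=n^\delta$, its running time improves to
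\begin{equation}\label{eq:old}
n^{3-3\gamma+o(1)},\qquad\text{where }\ \omega(1+\delta+2\gamma,\,1+\delta,\,1)=3-4\gamma .
\end{equation}
The second is built on the Balog--Szemer\'edi--Gowers (BSG) theorem. It remains subcubic up to $d=n^{3-\omega-\epsilon}$, but the saving in the exponent is only an unspecified power of $\epsilon$. The authors asked whether the saving can be made linear in $\epsilon$, and whether the BSG theorem can be avoided. Fischer~\cite{Fis26} later generalized ``few weights'' to \emph{low select-plus rank}, and computed min-plus products of rank $d$ in time $n^{3+o(1)}(d/n^{3-\omega})^{\Omega(1)}$.

Two recent developments have changed the baseline. First, we now know that $\omega\le 9/4$~\cite{Ope26a}, with corresponding rectangular bounds due to Uzna\'nski~\cite{Uzn26}. All numerical comparisons below use these new bounds, for the earlier algorithms as well as for ours. Second, Alman and Vassilevska Williams~\cite{AV26} showed that general APSP is truly subcubic, and Saha and Ye~\cite{SY26} lowered the exponent to $2.9964$. Being subcubic is therefore no longer the issue for any $d$. What remains is to find out how much a small $d$ helps.

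A natural target comes from a reduction in~\cite{AFJVX25}, which embeds into $d$-Weights APSP a min-plus product whose brute-force cost is $\sqrt d\cdot n^{2.5}$. The known upper bounds grow much faster than $\sqrt d$. For instance, \eqref{eq:old} reaches $n^3$ already at $d\approx n^{0.464}$.

\begin{question}\label{q:sqrt}
Can the dependence on $d$ be lowered to $\sqrt d$?
\end{question}

The algorithms of~\cite{Cha10,Yus09,AFJVX25} repeatedly take min-plus products with the weight matrix of the graph. With rectangular matrix multiplication, each of them is polynomially slower than one such product.

\begin{question}\label{q:one}
Can Node-Weighted APSP be solved within the best time known for one min-plus product with the weight matrix?
\end{question}

\subsection{Our Results}

We answer both questions affirmatively. Our main theorem is the following.

\begin{theorem}[Few-Weights APSP]\label{thm:main}
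For every $1\le d\le n$, there is a Las Vegas algorithm for $d$-Weights APSP with expected running time $\sqrt d\cdot n^{(3+\omega)/2+o(1)}$. The same bound holds for every graph whose weight matrix is given with a $d$-decomposition (Definition~\ref{def:dec}).
\end{theorem}

For $d=n^{3-\omega-\epsilon}$ the running time is $n^{3-\epsilon/2+o(1)}$. So the saving is linear in $\epsilon$, and it is obtained without the BSG theorem. Negative weights and negative cycles are allowed. For small $d$, a variant of the algorithm is faster still.

\begin{theorem}[Node-Weighted APSP]\label{thm:node}
There is a Las Vegas algorithm for Node-Weighted APSP with expected running time $n^{(13-\sqrt7)/4+o(1)}=O(n^{2.5886})$. More generally, if $d=n^\delta$ and $\eta\ge0$ satisfies
\[
\omega(1+\delta+\eta,\,1+\delta,\,1)\le 3-\eta,
\]
then $d$-Weights APSP can be solved in expected time $n^{3-\eta+o(1)}$.
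\end{theorem}

The exponent $(13-\sqrt7)/4$ is also that of Yuster's algorithm for Dominance Product~\cite{Yus09,Uzn26}. For $d=1$, the bound~\eqref{eq:old} has exponent $(14-\sqrt{13})/4\approx 2.5986$. Theorem~\ref{thm:node} is never worse than~\eqref{eq:old}, since $\eta=3\gamma$ satisfies its condition. Table~\ref{tab} lists some values.

\begin{table}[ht]
\centering
\begin{tabular}{lcccccc}
\toprule
$d$ & $1$ & $n^{0.1}$ & $n^{0.25}$ & $n^{0.4}$ & $n^{0.5}$ & $n^{0.7}$\\
\midrule
Previous & 2.599 & 2.682 & 2.810 & 2.943 & 2.997 & 2.997\\
This paper & 2.589 & 2.673 & 2.750 & 2.825 & 2.875 & 2.975\\
\bottomrule
\end{tabular}
\caption{Exponents for $d$-Weights APSP, rounded up. The first four previous values come from~\eqref{eq:old}, and the last two from the general algorithm of~\cite{SY26}. Our first two values come from Theorem~\ref{thm:node}, and the others from Theorem~\ref{thm:main}.}
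\label{tab}
\end{table}

\paragraph{Exact Triangle.}
Given $n\times n$ matrices $A,B,C$, the All-Edges Exact Triangle problem asks for each pair $(i,j)$ whether $A[i,k]+B[k,j]=C[i,j]$ for some $k$. Our APSP algorithms rest on a short algorithm for the counting version of this problem.

\begin{theorem}[Few-Weights Exact Triangle]\label{thm:tri}
Suppose that one of $A,B,C$ has at most $d\le n$ different entries in every row, or in every column, or more generally is given with a $d$-decomposition. Then the numbers $|\{k: A[i,k]+B[k,j]=C[i,j]\}|$, for all $(i,j)$, can be computed in deterministic time $\sqrt d\cdot n^{(3+\omega)/2+o(1)}$. If the assumption holds for $A$ or $B$, then their min-plus product can be computed in the same time.
\end{theorem}

This running time equals $n^{3+o(1)}(d/n^{3-\omega})^{1/2}$, so the unspecified exponent $\Omega(1)$ in the earlier bounds~\cite{AFJVX25,Fis26} becomes $1/2$. Combining our product with a reduction from~\cite{AFJVX25} also gives a linear saving for APSP without randomness.

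\begin{corollary}\label{cor:det}
For $d\le n^{3-\omega}$, $d$-Weights APSP can be solved in deterministic time $n^{3+o(1)}(d/n^{3-\omega})^{3/7}$.
\end{corollary}

\subsection{Hardness and Remaining Gaps}

For every $d$, Theorem~\ref{thm:main} is within a factor $n^{(\omega-2)/2+o(1)}\le n^{1/8+o(1)}$ of $\sqrt d\cdot n^{2.5}$. Under the convention $\omega=2$ used in~\cite{AFJVX25}, it meets their conditional lower bound on the whole range $1\le d\le n$. We do not claim that it is optimal. The hypothesis behind that lower bound fails by a small polynomial factor~\cite{AV26}, and a recent preprint announces that $\omega$ equals $9/4$~\cite{Ope26b}.

The result one would most like is time $n^{2.5+o(1)}$ for node weights, which is what Zwick's algorithm~\cite{Zwi02} now achieves for unweighted directed graphs~\cite{Uzn26}. We have neither proved nor refuted this. By Theorem~\ref{thm:node}, further progress requires either a faster min-plus product with a node-weighted adjacency matrix, or an algorithm that avoids such products. We also leave it open to derandomize Theorems~\ref{thm:main} and~\ref{thm:node} without loss.

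\section{Preliminaries}

We work on a word RAM with $O(\log n)$-bit words, and all finite matrix entries are integers of absolute value $n^{O(1)}$. We write $[n]=\{1,\dots,n\}$, take logarithms in base $2$, and write $f\lesssim g$ for $f\le g\cdot n^{o(1)}$.

\paragraph{Distances.}
The weight matrix $W$ of a graph on node set $V=[n]$ has $W[x,j]=\infty$ for non-edges. We denote the distance matrix by $D$, and the least weights of walks with at most $h$ edges by $D^{\le h}$. The submatrix with rows $I$ and columns $S$ is $D[I,S]$. The min-plus product is $(A\star W)[i,j]=\min_k (A[i,k]+W[k,j])$, and an index $k$ attaining a finite minimum is a \emph{witness}.

\paragraph{Matrix Multiplication.}
Let $\omega(a,b,c)$ be the exponent of multiplying an $n^a\times n^b$ by an $n^b\times n^c$ matrix, and put $\MM(n^a,n^b,n^c)=n^{\omega(a,b,c)}$. Such a product of integer matrices takes time $\lesssim\MM(n^a,n^b,n^c)$. As usual, a bound $n^{c+o(1)}$ stands for $O(n^{c+\epsilon})$ for every fixed $\epsilon>0$. The function $\omega(\cdot,\cdot,\cdot)$ is symmetric, nondecreasing, convex and homogeneous of degree one, and for $x\ge0$ it satisfies
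\[
a+b\le\omega(a,b,c),\qquad \omega(a+x,b,c)\le\omega(a,b,c)+x;
\]
see~\cite{LR83}. For numerical values only, we use the bound~\cite[Theorem~1.1]{Uzn26}
\begin{equation}\label{eq:uzn}
\omega(a,b,c)\le\frac{(ab+bc+ca)^2}{4abc}\qquad\text{for } a\ge b\ge c\ge \frac{ab}{a+b}>0 .
\end{equation}

\paragraph{Decompositions.}
The following notion is due to Fischer~\cite{Fis26}, who calls the least possible $d$ the \emph{select-plus rank}.

\begin{definition}[$d$-Decomposition]\label{def:dec}
A \emph{$d$-decomposition} of $W\in(\Z\cup\{\infty\})^{n\times n}$ consists of matrices $X\in\Z^{n\times d}$ and $Y\in\Z^{d\times n}$, and a \emph{type} $\tau(k,j)\in[d]$ for every finite entry, such that
\[
W[k,j]=X[k,\tau(k,j)]+Y[\tau(k,j),j].
\]
It is \emph{one-sided} if $X=0$ or $Y=0$.
\end{definition}

If every row of $W$ has at most $d$ different finite entries, we get a one-sided $d$-decomposition by listing them in $X$ and taking $Y=0$. The same holds for columns, with the roles of $X$ and $Y$ exchanged. A (one-sided) $d$-decomposition of $W$ gives one of $W^T$.

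\section{Technical Overview}

\subsection{One Min-Plus Product}

By scaling, computing $A\star W$ reduces to counting, for each $(i,j)$, the indices $k$ with $A[i,k]+W[k,j]=C[i,j]$ for a given matrix $C$. Counting the solutions modulo $p$ takes time about $p\cdot n^\omega$. The count then has to be corrected for false positives.

Suppose that column $j$ of $W$ has $d$ different values. A false positive $k$ satisfies, for one of these values $y$,
\[
A[i,k]\equiv C[i,j]-y \pmod p\qquad\text{and}\qquad A[i,k]\ne C[i,j]-y .
\]
Once $y$ is fixed, these conditions involve only row $i$ of $A$, so the indices satisfying them can be read from a sorted table. For a random prime $p$ there are $\Ot(n/p)$ of them in expectation. True solutions may be very numerous, but they form one block of the table and we skip it. The additive structure of the weights therefore plays no role. The total time is about $pn^\omega+dn^3/p$, which balances at $\sqrt d\cdot n^{(3+\omega)/2}$.

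The scheme of counting modulo a prime and subtracting false positives is not ours. Chi, Duan, Xie and Zhang~\cite{CDXZ22} used it for monotone min-plus products, and Kasliwal, Polak and Sharma~\cite{KPS25} used it to remove the BSG theorem from 3SUM in preprocessed universes. Our observation is that few weights make the false positives easy to list.

\subsection{From One Product to APSP}

Say that we aim for time $n^3/\Delta$, so that one product needs the modulus $d\Delta$. As in~\cite{Zwi02,AFJVX25}, we use random sets of pivots at geometrically increasing densities. At a typical level, about $n/h$ sources each run $h$ rounds of Bellman--Ford, and a round is a product with $W$.

Done directly, this is too slow. The $h$ rounds together have as many false positives as one square product, so the modulus must stay $d\Delta$. Each round then costs at least $d\Delta n^2$, however few sources there are. To afford $h$ rounds we need the modulus $d\Delta/h$. This is possible if each source sends only $n/h$ nodes, instead of $n$, through the product in each round. Two ideas achieve that.

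\paragraph{Idea 1: Pivots Leave Few Useful Edges.}
From the previous level, a source $u$ knows its exact distance to a random $\Ot(1/h)$ fraction of the nodes. Relaxing the edges out of these pivots gives an upper bound $U[u,j]$ for every node $j$. Fewer than $h$ edges into $j$ can ever beat this bound, so only $nh$ edges are useful for $u$. This is a sampling bound in the style of~\cite{CS89,KKT95}. A related filtering idea appears in the distributed APSP algorithm of Bernstein and Nanongkai~\cite{BN19}.

\paragraph{Idea 2: Short Lists Computed in Advance.}
We cannot identify the useful edges without knowing the distances. But the useful edges out of a node $x$ form a prefix of its edges in the order of $W[x,j]-U[u,j]$, and this order does not depend on the distance to $x$. One sparse product gives the first $h^2$ edges of all these orders. Most nodes can then be relaxed by scanning a prefix of their list, as in Spira's algorithm~\cite{Spi73}. At most $nh/h^2=n/h$ nodes exhaust their list, and only these go through the product. Computing the lists costs the same as one square product.

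\section{Exact Triangle and Min-Plus Product}\label{sec:prod}

Throughout this section, $W$ is an $n\times n$ matrix with a given $d$-decomposition $(X,Y,\tau)$. The matrices $A$ and $C$ are in $(\Z\cup\{\infty\})^{R\times n}$ with $R\le n^{O(1)}$, and $A$ has at most $N$ finite entries. A triple $(i,k,j)$ for which $A[i,k]$, $W[k,j]$ and $C[i,j]$ are finite has \emph{excess} $A[i,k]+W[k,j]-C[i,j]$. It is \emph{exact} if its excess is zero, and a \emph{false positive modulo $p$} if its excess is a nonzero multiple of $p$.

\subsection{Listing the False Positives}

To make the algorithm deterministic, we build the modulus from small primes, following Fischer, Kaliciak and Polak~\cite{FKP24}.

\begin{lemma}[False Positives]\label{lem:false}
Given $1\le P\le n^{O(1)}$, we can find a positive integer $p\lesssim P$ and list all false positives modulo $p$ in deterministic time $\lesssim Rnd+Nnd/P$.
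\end{lemma}

\begin{proof}
For $i\in[R]$ and $\ell\in[d]$, put
\[
\alpha_{i\ell}(k)=A[i,k]+X[k,\ell],\qquad \beta_{i\ell}(j)=C[i,j]-Y[\ell,j].
\]
A \emph{collision modulo $m$} is a tuple $(i,\ell,k,j)$ for which both values are finite and $\alpha_{i\ell}(k)-\beta_{i\ell}(j)$ is a nonzero multiple of $m$. Let $c(m)$ be the number of collisions, so that $c(1)\le Nnd$. The false positives modulo $m$ correspond exactly to the collisions in which $W[k,j]$ is finite and $\tau(k,j)=\ell$. It therefore suffices to list collisions.

\paragraph{Counting and Listing.}
Fix $m$. For every $(i,\ell)$, sort the finite values $\alpha_{i\ell}(k)$, first by residue modulo $m$ and then by value. For a given $j$, the values congruent to $\beta_{i\ell}(j)$ form an interval of this list, and those equal to it form a subinterval. Both are found by binary search, and the collisions are their set difference. Hence we can compute $c(m)$ in time $\Ot(Rnd)$, and list the collisions in additional time $O(c(m))$.

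\paragraph{Choosing the Modulus.}
Let $q=2^{\lceil\sqrt{\log n}\rceil}$ and start with $m=1$. While $m<P$, replace $m$ by $mr$, where $r$ is a prime in $[q,2q]$ minimizing $c(mr)$. Let $p$ be the final value of $m$. There are $O(\sqrt{\log n})$ steps, and $P\le p\le 2qP$. Trying all primes in all steps takes time $\lesssim Rnd$.

A collision modulo $m$ has $\alpha_{i\ell}(k)-\beta_{i\ell}(j)=mz$ with $0<|z|\le n^{O(1)}$, and it is a collision modulo $mr$ if and only if $r$ divides $z$. The interval $[q,2q]$ contains $\Omega(q/\log q)$ primes, of which $O(\log n/\log q)$ divide $z$. By averaging, the chosen prime satisfies
\[
c(mr)\le c(m)\cdot \frac{O(\log n)}{q}\le c(m)\cdot \frac{O(\log n)}{r}.
\]
Multiplying over all steps gives $c(p)\le (\log n)^{O(\sqrt{\log n})}\cdot Nnd/p\lesssim Nnd/P$.
\end{proof}

\subsection{Counting Exact Triangles}

We have two ways of counting modulo $p$, with costs
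\[
F_1(R,p)=p\cdot\MM(R,n,n)\qquad\text{and}\qquad F_2(R,p)=\MM(Rp,\,nd,\,n).
\]
From now on $F$ denotes $F_1$, or either of $F_1$ and $F_2$ if the decomposition is one-sided. Both functions are nondecreasing, and multiplying an argument by $n^{o(1)}$ multiplies them by at most $n^{o(1)}$.

\begin{lemma}[Counting Modulo $p$]\label{lem:mod}
For all $(i,j)$ together, the number of $k$ such that the excess of $(i,k,j)$ is divisible by $p$ can be computed in deterministic time $\lesssim F(R,p)$. For $F=F_1$, no decomposition is needed.
\end{lemma}

\begin{proof}
For $F_1$ we use the standard encoding by polynomials~\cite{AGM97}. In $A$ and $W$, replace each finite entry $a$ by $z^{a\bmod p}$, and replace $\infty$ by $0$. Multiply the two matrices by evaluation and interpolation at $2p$ points, modulo a prime larger than $n$ and $2p$, and reduce the result modulo $z^p-1$. The desired count is the coefficient of $z^{C[i,j]\bmod p}$ in entry $(i,j)$.

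For $F_2$, let $a$ range over the residues modulo $p$, and let $\mathbf 1[\cdot]$ be the indicator of a condition, taken to be $0$ if an infinite entry is involved. If $Y=0$, multiply the matrices
\[
A'[(i,a),(k,\ell)]=\mathbf 1\big[A[i,k]+X[k,\ell]\equiv a\big],\qquad W'[(k,\ell),j]=\mathbf 1[\tau(k,j)=\ell].
\]
The count is $(A'W')[(i,\,C[i,j]\bmod p),\,j]$. If $X=0$, multiply instead
\[
A'[(i,a),k]=\mathbf 1\big[A[i,k]\equiv a\big],\qquad W'[k,(j,\ell)]=\mathbf 1[\tau(k,j)=\ell].
\]
The count is $\sum_\ell (A'W')[(i,\,(C[i,j]-Y[\ell,j])\bmod p),\,(j,\ell)]$. By the symmetry of $\MM$, both products take time $\lesssim F_2(R,p)$.
\end{proof}

Subtracting the false positives of Lemma~\ref{lem:false} from the counts of Lemma~\ref{lem:mod} gives the number of exact triples through every pair $(i,j)$. The time is
\begin{equation}\label{eq:cost}
\lesssim\ F(R,P)+Rnd+\frac{Nnd}{P}.
\end{equation}

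\subsection{Sparse Min-Plus Product}

It will be important that the last term of~\eqref{eq:cost} is proportional to $N$. The usual scaling reduction (see~\cite{VW18,AFJVX25}) preserves this.

\begin{lemma}[Sparse Min-Plus Product]\label{lem:prod}
For any $1\le P\le n^{O(1)}$, we can compute $A\star W$, along with the smallest witness of every finite entry, deterministically in time~\eqref{eq:cost}.
\end{lemma}

\begin{proof}
Replace $A[i,k]$ by $(n+1)A[i,k]+k$, and multiply $W$, $X$ and $Y$ by $n+1$. The quotient and remainder of an entry of the new product, on division by $n+1$, are the original entry and its smallest witness. So it suffices to compute values. Next, add constants to $A$, $X$ and $Y$ to make them nonnegative, leaving a zero matrix unchanged, and adjust $W$ accordingly. This shifts the product by a known constant.

For $b\ge0$, obtain $A_b,X_b,Y_b$ by dividing the finite entries of $A,X,Y$ by $2^b$ and rounding down. Let $W_b$ be the matrix with the same infinite entries as $W$ and with decomposition $(X_b,Y_b,\tau)$. This decomposition is one-sided if the original one is. Put $C_b=A_b\star W_b$. The positions of the finite entries of $A_b$, $W_b$ and $C_b$ do not depend on $b$.

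For some $b=O(\log n)$, all finite entries of $A_b$ and $W_b$ are zero, and one count of exact triples with $C=0$ determines $C_b$. For smaller $b$, each of the three summands of $A_b[i,k]+X_b[k,\ell]+Y_b[\ell,j]$ exceeds twice its counterpart at $b+1$ by $0$ or $1$. Hence $C_b-2C_{b+1}\in\{0,1,2,3\}$ on all finite entries. We count exact triples for $(A_b,W_b,2C_{b+1}+e)$ with $e=0,1,2,3$, and take for each entry the smallest $e$ with a nonzero count. After $O(\log n)$ such steps we know $C_0=A\star W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Take $R=n$, $N=n^2$, $F=F_1$ and $P=\sqrt{d\,n^{3-\omega}}$. Since $d\le n$, the bound~\eqref{eq:cost} is $\lesssim\sqrt d\cdot n^{(3+\omega)/2}$. This settles the case in which $B$ has the decomposition.

If $A$ or $C$ has it, apply Lemma~\ref{lem:false} to $(B^T,A^T,C^T)$ or to $(-A^T,C,B)$, respectively, where only finite entries are negated. Up to renaming indices, these instances have the same false positives as $(A,B,C)$, because the excess changes at most in sign. Subtract them from the modular counts for $(A,B,C)$, which need no decomposition. The claim on min-plus products follows from Lemma~\ref{lem:prod} and $(A\star B)^T=B^T\star A^T$.
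\end{proof}

\section{APSP with Few Weights}\label{sec:apsp}

Theorems~\ref{thm:main} and~\ref{thm:node} both follow from the next lemma, with different choices of $F$.

\begin{lemma}[APSP via Sparse Products]\label{lem:apsp}
Let $\Delta\le\sqrt n$ be a power of two. If the weight matrix is given with a $d$-decomposition, then APSP can be solved by a Las Vegas algorithm in expected time $\lesssim T$, where
\[
T=\frac{n^3}{\Delta}+n^2d\Delta+\max_{1\le h\le\Delta}F\Big(nh,\frac{d\Delta}{h}\Big)+\max_{1\le h\le\sqrt\Delta}h\cdot F\Big(\frac nh,\frac{d\Delta}{h}\Big).
\]
\end{lemma}

\subsection{Preprocessing}

We use Goldberg's algorithm~\cite{Gol95}. In deterministic time $\Ot(n^{2.5})$, it finds either a negative cycle or an integer potential $\phi$ with $W[x,j]+\phi(x)-\phi(j)\ge0$ on all edges.

Run it on each strongly connected component, and call a component bad if it contains a negative cycle. The distance from $u$ to $v$ is $-\infty$ exactly if some walk from $u$ to $v$ meets a bad component. These pairs are found by a transitive closure and one Boolean product. Delete all edges incident to bad components. This changes no other distance.

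Let $M\ge1$ bound the absolute values of the weights, and replace every infinite entry of $W$ by $2nM$. A simple path or cycle that uses a new edge has weight greater than $nM$. Thus no negative cycle arises, finite distances are unchanged, and unreachable pairs can be recognized. The new edges need one more type, which preserves one-sidedness and affects $T$ by a constant factor.

From now on, $W$ is finite, there is no negative cycle, and we know a potential $\phi$. The preprocessing takes time $\lesssim n^{2.5}+n^\omega\lesssim T$.

\subsection{Good Pivots}

\begin{definition}[Good Pivots]
For $S\subseteq V$, let $U[u,j]=\min_{s\in S}(D[u,s]+W[s,j])$. Call an edge $(x,j)$ \emph{useful for $u$} if $D[u,x]+W[x,j]<U[u,j]$. The set $S$ is \emph{$h$-good} if
\begin{enumerate}
\item[(i)] for all $u$ and $j$, fewer than $h$ edges into $j$ are useful for $u$, and
\item[(ii)] for all $u$ and $v$, some $s\in S\cup\{u\}$ satisfies $D[u,v]=D[u,s]+D^{\le h}[s,v]$.
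\end{enumerate}
\end{definition}

\begin{lemma}[Sampling]\label{lem:good}
Let $h\le n$. If $S$ contains each node independently with probability $\min(1,10\log n/h)$, then $S$ is $h$-good with probability $1-O(n^{-8})$.
\end{lemma}

\begin{proof}
A fixed set of $h$ nodes avoids $S$ with probability at most $n^{-10}$. We apply this to at most $2n^2$ sets. For every $(u,j)$, order the nodes $x$ by $D[u,x]+W[x,j]$ and take the first $h$. If one of them is in $S$, then the tail of every useful edge into $j$ precedes it, which gives~(i). For every $(u,v)$, fix a simple shortest path. If it has fewer than $h$ nodes, then (ii) holds with $s=u$. Otherwise take its last $h$ nodes; any of them that lies in $S$ can serve as $s$.
\end{proof}

\subsection{From the Pivots to All Nodes}

The following lemma is the core of the algorithm.

\begin{lemma}[Extension]\label{lem:ext}
Let $h\le\Delta$ be a power of two, let $S$ be $h$-good, and let $I\subseteq V$ have size $\lesssim n/h$. Given $D[I,S]$, we can compute $D[I,V]$ in time $\lesssim T$, with probability $1-O(n^{-4})$.
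\end{lemma}

\begin{proof}
Set
\[
P=\frac{d\Delta}{h},\qquad t=\min(h^2,\Delta).
\]
All calls to Lemma~\ref{lem:prod} use this $P$. A call with $R\lesssim nh$ rows and $N\lesssim n^2/h$ finite entries takes time
\begin{equation}\label{eq:call}
\lesssim F(nh,P)+n^2dh+\frac{n^3}{\Delta}\lesssim T .
\end{equation}

\paragraph{Step 1: Upper Bounds.}
Compute $U[I,V]$ by padding $D[I,S]$ with $\infty$ to an $I\times V$ matrix and multiplying it by $W$. This call is covered by~\eqref{eq:call}. All entries of $U$ are finite, because (i) implies that $S$ is nonempty.

\paragraph{Step 2: Lists.}
For $u\in I$ and $x\in V$, order the nodes $j$ by the \emph{key} $W[x,j]-U[u,j]$, breaking ties by index. We compute the list $L_{u,x}$ of the first $t$ nodes in this order.

Draw $\lceil20t\log n\rceil$ independent sets $J_a\subseteq V$, each containing every node independently with probability $1/t$. Form the matrix $A$ with rows $(u,a)$ and entries
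\[
A[(u,a),j]=\begin{cases}-U[u,j]&\text{if } j\in J_a,\\ \infty&\text{otherwise.}\end{cases}
\]
The smallest witness of $(A\star W^T)[(u,a),x]$ is the first node of $J_a$ in the order for $(u,x)$. For each $(u,x)$, we sort the distinct witnesses in that order and keep the first $t$.

A fixed node of $L_{u,x}$ is the first node of $J_a$ with probability at least $\frac1t(1-\frac1t)^{t-1}\ge\frac1{et}$. It is therefore missed by all the sets with probability at most $n^{-7}$, and all lists are correct with probability at least $1-n^{-4}$. By a Chernoff bound, $\sum_a|J_a|=O(n\log n)$ with probability at least $1-n^{-4}$. Then $A$ has $\lesssim|I|t\lesssim nh$ rows and $\lesssim|I|n\lesssim n^2/h$ finite entries, so~\eqref{eq:call} covers this step too.

\paragraph{Step 3: Labels.}
Each source $u\in I$ keeps a label $\lambda(j)$ for every node $j$. Initially $\lambda(u)=0$, $\lambda(s)=D[u,s]$ for $s\in S\setminus\{u\}$, and $\lambda(j)=U[u,j]$ for all other nodes. Labels change only by relaxing edges, so at all times
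\[
D[u,j]\le\lambda(j)\le U[u,j].
\]
Call an edge $(x,j)$ \emph{live} if $\lambda(x)+W[x,j]<U[u,j]$. By the upper bound on the labels, only live edges can lower a label. By the lower bound, every live edge is useful for $u$. By~(i), fewer than $nh$ edges are useful for $u$.

An edge $(x,j)$ is live exactly if its key is less than $-\lambda(x)$. The live edges out of $x$ thus form a prefix of the order from Step~2. Call $x$ \emph{heavy} if its edges to all $t$ nodes of $L_{u,x}$ are live, and \emph{light} otherwise. This can be tested in constant time, and we have two facts.
\begin{itemize}
\item All live edges out of a light node are found by scanning its list up to the first edge that is not live. Doing this once for each light node takes time $O(nh)$ in total.
\item A heavy node has at least $t$ useful outgoing edges. So at most $nh/t$ nodes are ever heavy for $u$.
\end{itemize}
We now bring the labels down to the true distances, in one of two ways.

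\paragraph{Step 4a: The Case $h^2\le\Delta$.}
Here $t=h^2$, so each source has at most $n/h$ heavy nodes. All sources perform $h$ rounds of Bellman--Ford in parallel. A round replaces all labels simultaneously by
\[
\lambda'(j)=\min\Big(\lambda(j),\ \min_x\big(\lambda(x)+W[x,j]\big)\Big).
\]
The light nodes $x$ are handled through their lists. For the heavy nodes, form the $I\times V$ matrix whose row $u$ holds the labels of the nodes heavy for $u$, and $\infty$ elsewhere, and multiply it by $W$. The initial labels are exact on $S\cup\{u\}$, so by~(ii) all labels are exact after $h$ rounds.

Each product has $\lesssim n/h$ rows and $\lesssim n^2/h^2$ finite entries. The list scans take time $\lesssim|I|\cdot nh\lesssim n^2$ per round. By Lemma~\ref{lem:prod}, the $h$ rounds take time
\[
\lesssim h\Big(F\Big(\frac nh,P\Big)+\frac{n^2d}{h}+\frac{n^3}{h\Delta}+n^2\Big)\lesssim T .
\]

\paragraph{Step 4b: The Case $h^2>\Delta$.}
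Here $t=\Delta$, so each source has at most $nh/\Delta$ heavy nodes. Each source runs Dijkstra's algorithm from the initial labels, with priorities $\lambda(x)-\phi(x)$. When a light node is extracted, we relax its live edges using its list. When a heavy node is extracted, we relax all its $n$ edges. The omitted relaxations would not change any label, so the result is that of a full run, namely $D[u,\cdot]$. Every node is extracted once, so the total time is
\[
\lesssim |I|\Big(nh+\frac{n^2h}{\Delta}\Big)\lesssim n^2+\frac{n^3}{\Delta}\lesssim T .\qedhere
\]
\end{proof}

\subsection{The Complete Algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:apsp}]
Let $L=\log\Delta$. For $0\le\ell\le L$, let $S_\ell$ contain each node independently with probability $\min(1,20\log n/2^\ell)$, so that $S_0=V$. We compute $D[S_\ell,V]$ and $D[V,S_\ell]$ for $\ell=L,L-1,\dots,0$.
\begin{itemize}
\item \emph{Level $L$:} Run Dijkstra's algorithm from every node of $S_L$, in the graph and in its reverse, using the potential $\phi$.
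\item \emph{Level $\ell<L$:} The matrix $D[S_\ell,S_{\ell+1}]$ is part of $D[V,S_{\ell+1}]$, which is known. Apply Lemma~\ref{lem:ext} with $h=2^\ell$, $I=S_\ell$ and $S=S_{\ell+1}$ to obtain $D[S_\ell,V]$. The same call on the reverse graph, whose weight matrix is $W^T$, turns $D[S_{\ell+1},S_\ell]$ into $D[V,S_\ell]$.
\end{itemize}

\paragraph{Correctness and Running Time.}
By Lemma~\ref{lem:good} and Chernoff bounds, the following holds with high probability: every $S_\ell$ has size $O(n\log n/2^\ell)$, and every $S_{\ell+1}$ is $2^\ell$-good in both the graph and its reverse. In that case level $L$ takes time $\lesssim n^3/\Delta$. With high probability, all $O(\log n)$ calls to Lemma~\ref{lem:ext} succeed in time $\lesssim T$, and level $0$ yields $D$.

\paragraph{Verification.}
Abort a run if it exceeds this time bound or if some $S_\ell$ is empty. Whatever the random choices, every label that a run assigns is the weight of a walk between the corresponding nodes. Hence the output $\widehat D$ satisfies $\widehat D\ge D$ and has a zero diagonal. It equals $D$ if and only if $\widehat D\le\widehat D\star W$, as follows by induction along shortest paths. We test this with one call to Lemma~\ref{lem:prod} with $P=d\Delta$, in time $\lesssim T$. If the run was aborted or the test fails, we start again. The expected number of runs is $O(1)$.
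\end{proof}

\subsection{Choosing the Parameters}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $d>n^{3-\omega}$, a cubic-time algorithm suffices. Otherwise, let $\Delta$ be the largest power of two that is at most $\sqrt{n^{3-\omega}/d}$, and apply Lemma~\ref{lem:apsp} with $F=F_1$. For $1\le h\le\Delta$ we have
\[
F_1\Big(nh,\frac{d\Delta}{h}\Big)=\frac{d\Delta}{h}\,\MM(nh,n,n)\le d\Delta n^\omega,\qquad
h\,F_1\Big(\frac nh,\frac{d\Delta}{h}\Big)=d\Delta\,\MM\Big(\frac nh,n,n\Big)\le d\Delta n^\omega .
\]
Therefore $T=O(n^3/\Delta+d\Delta n^\omega)=O(\sqrt d\cdot n^{(3+\omega)/2})$.
\end{proof}

For $F_2$ we need a lower bound on the slope of the rectangular exponent.

\begin{lemma}\label{lem:slope}
If $a\ge b\ge1$ and $x\ge0$, then $\omega(a+x,b,1)\ge\omega(a,b,1)+x/2$.
\end{lemma}

\begin{proof}
By convexity in the first argument, it suffices to treat $a=b$. Put $\kappa=1+x/(2b)$. Symmetry and convexity give $\omega(b+x,b,1)\ge\omega(\kappa b,\kappa b,1)$. Moreover,
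\[
\omega(\kappa b,\kappa b,1)\ge\omega(\kappa b,\kappa b,\kappa)-(\kappa-1)=\omega(b,b,1)+(\kappa-1)\big(\omega(b,b,1)-1\big).
\]
Since $\omega(b,b,1)-1\ge2b-1\ge b$, the last term is at least $x/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:node}]
The condition on $\eta$ implies $2+2\delta+\eta\le3-\eta$. In particular $\eta\le1/2$ and $n^2d\cdot n^\eta\le n^{3-\eta}$. Decreasing $\eta$ preserves the condition, so at the cost of a constant factor we may assume that $\Delta=n^\eta$ is a power of two. The weight matrix has a one-sided $d$-decomposition, so we can apply Lemma~\ref{lem:apsp} with $F=F_2$.

For every $h$ we have $F_2(nh,d\Delta/h)=\MM(nd\Delta,nd,n)\le n^{3-\eta}$. For $h=n^\theta\le\sqrt\Delta$ we have $2\theta\le\eta$. By Lemma~\ref{lem:slope}, the exponent of $h\cdot F_2(n/h,d\Delta/h)$ is then
\[
\theta+\omega(1+\delta+\eta-2\theta,\,1+\delta,\,1)\le\omega(1+\delta+\eta,\,1+\delta,\,1)\le3-\eta .
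\]
Thus $T=O(n^{3-\eta})$.

For node weights, give each edge the weight of its tail, and add the weight of the last node to every distance if it is to be counted. This is an instance with $\delta=0$. For $\eta=(\sqrt7-1)/4$, the bound~\eqref{eq:uzn} gives
\[
\omega(1+\eta,1,1)\le2+\eta+\frac1{4(1+\eta)}=3-\eta=\frac{13-\sqrt7}{4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:det}]
We use the following result of~\cite[Section~4.5]{AFJVX25}. For $1\le h\le n^{1/4}$, $d$-Weights APSP reduces deterministically, in time $\Ot(n^3/h^3)$, to $\Ot(h)$ min-plus products. In each of them the left matrix is $(n/h)\times n$, and the right matrix is $n\times n$ with $O(d)$ different entries per row or per column. By Lemma~\ref{lem:prod} with $F=F_1$, the total time is
\[
\lesssim\frac{n^3}{h^3}+hPn^\omega+n^2d+\frac{n^3d}{P}.
\]
Let $\rho=n^{3-\omega}/d$, and choose $h=\rho^{1/7}$ and $P=d\rho^{3/7}$. Then every term is at most $n^3\rho^{-3/7}$.
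\end{proof}

\begin{thebibliography}{AFJVX25}

\bibitem[AFJVX25]{AFJVX25} A.~Abboud, N.~Fischer, C.~Jin, V.~Vassilevska Williams and Z.~Xi. All-pairs shortest paths with few weights per node. \emph{STOC} 2025, 1956--1964. Full version: arXiv:2506.20017.

\bibitem[AGM97]{AGM97} N.~Alon, Z.~Galil and O.~Margalit. On the exponent of the all pairs shortest path problem. \emph{J. Comput. Syst. Sci.} 54(2), 1997.

\bibitem[AV26]{AV26} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

\bibitem[BN19]{BN19} A.~Bernstein and D.~Nanongkai. Distributed exact weighted all-pairs shortest paths in near-linear time. \emph{STOC} 2019.

\bibitem[CDXZ22]{CDXZ22} S.~Chi, R.~Duan, T.~Xie and T.~Zhang. Faster min-plus product for monotone instances. \emph{STOC} 2022.

\bibitem[Cha10]{Cha10} T.~M. Chan. More algorithms for all-pairs shortest paths in weighted graphs. \emph{SIAM J. Comput.} 39(5), 2010.

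\bibitem[CS89]{CS89} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} 4, 1989.

\bibitem[Fis26]{Fis26} N.~Fischer. Universe reduction for APSP: Equivalence of three fine-grained hypotheses. arXiv:2603.27736, 2026.

\bibitem[FKP24]{FKP24} N.~Fischer, P.~Kaliciak and A.~Polak. Deterministic 3SUM-hardness. \emph{ITCS} 2024.

\bibitem[Gol95]{Gol95} A.~V. Goldberg. Scaling algorithms for the shortest paths problem. \emph{SIAM J. Comput.} 24(3), 1995.

\bibitem[KKT95]{KKT95} D.~R. Karger, P.~N. Klein and R.~E. Tarjan. A randomized linear-time algorithm to find minimum spanning trees. \emph{J. ACM} 42(2), 1995.

\bibitem[KPS25]{KPS25} S.~Kasliwal, A.~Polak and P.~Sharma. 3SUM in preprocessed universes: Faster and simpler. \emph{SOSA} 2025. arXiv:2410.16784.

\bibitem[LR83]{LR83} G.~Lotti and F.~Romani. On the asymptotic complexity of rectangular matrix multiplication. \emph{Theor. Comput. Sci.} 23, 1983.

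\bibitem[Ope26a]{Ope26a} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, October 2026.

\bibitem[Ope26b]{Ope26b} OpenAI. The matrix multiplication exponent is nine fourths. Preprint, November 2026.

\bibitem[Spi73]{Spi73} P.~M. Spira. A new algorithm for finding all shortest paths in a graph of positive arcs in average time $O(n^2\log^2n)$. \emph{SIAM J. Comput.} 2(1), 1973.

\bibitem[SY26]{SY26} B.~Saha and C.~Ye. Simple, faster $(\min,+)$ matrix multiplication and APSP. arXiv:2610.20297, 2026.

\bibitem[Uzn26]{Uzn26} P.~Uzna\'nski. Rectangular matrix multiplication from polynomial products. arXiv:2610.10494, 2026.

\bibitem[VW18]{VW18} V.~Vassilevska Williams and R.~R. Williams. Subcubic equivalences between path, matrix, and triangle problems. \emph{J. ACM} 65(5), 2018.

\bibitem[Yus09]{Yus09} R.~Yuster. Efficient algorithms on sets of permutations, dominance, and real-weighted APSP. \emph{SODA} 2009.

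\bibitem[Zwi02]{Zwi02} U.~Zwick. All pairs shortest paths using bridging sets and rectangular matrix multiplication. \emph{J. ACM} 49(3), 2002.

\end{thebibliography}

\end{document}
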